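\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Weak-strong uniqueness in quasiconvex thermoelasticity]
{A short proof of weak-strong uniqueness in quasiconvex adiabatic thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galanopoulou, Vikelis and Koumatos proved that Lipschitz solutions of adiabatic
thermoelasticity with a strongly quasiconvex internal energy are unique among
dissipative measure-valued solutions. We give a short, self-contained proof. The
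underlying G\aa rding inequality is obtained by averaging over the translates of one
cut-off function, and it passes to Young measures by a Lipschitz truncation at fixed time.
\end{abstract}

\maketitle

\section{Introduction}

A thermoelastic body that does not conduct heat is governed, in Lagrangian
coordinates, by the system
\begin{equation}\label{system}
\begin{aligned}
\partial_t F-\nabla v&=0,\\
\partial_t v-\dv\Sigma&=0,\\
\partial_t\big(\tfrac12|v|^2+e\big)-\dv(\Sigma^Tv)&=r.
\end{aligned}
\end{equation}
The unknowns are the gradient $F=\nabla y$ and the velocity $v=\partial_ty$ of the
motion $y$, and the entropy $\eta$. The heat supply $r$ is given. The internal energy
$e=e(F,\eta)$ determines the stress $\Sigma=e_F$ and the temperature $\theta=e_\eta$.
Lipschitz solutions satisfy
\begin{equation}\label{entropy}
\partial_t\eta=\frac r\theta,
\end{equation}
and weaker solutions are required to satisfy \eqref{entropy} with $\geq$ in place of $=$.

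For uniformly convex $e$, weak-strong uniqueness follows from the relative entropy method
of Dafermos \cite{Daf79} and DiPerna \cite{DiP}. Polyconvex energies were treated by
Christoforou, Galanopoulou and Tzavaras \cite{CGT}. For systems with involutions,
Dafermos \cite{Daf86} needed convexity only along the wave cone, but assumed that the
weak solution has small local oscillations. Koumatos and Spirito \cite{KS} showed that
in isothermal elasticity strong quasiconvexity makes this assumption unnecessary, and
Koumatos and Vikelis \cite{KV} extended this to constant rank constraints. The
corresponding theorem for measure-valued solutions of \eqref{system} is the main result
of Galanopoulou, Vikelis and Koumatos \cite{GVK}. It is Theorem~\ref{thm:unique} below,
and our purpose is to simplify its proof.

The relative energy $e(\cdot|\cdot)$ of a quasiconvex function need not be nonnegative.
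Its positivity is replaced by a G\aa rding inequality,
\begin{equation}\label{intro:garding}
\int|V_p(\nabla\phi)|^2+|V_q(\psi)|^2\lesssim
\int e(\bar F+\nabla\phi,\bar\eta+\psi|\bar F,\bar\eta)+\int|V_p(\phi)|^2,
\end{equation}
in the notation of Section~\ref{sec:prelim}. We keep this strategy from \cite{KS,GVK},
together with the relative entropy computation and the elementary bounds on relative
quantities. We replace the two long steps.

The first is the proof of \eqref{intro:garding}. In \cite{GVK}, following \cite{KS,KV}
and the sufficiency theorems for strong local minimisers \cite{GM,CC}, one modifies the
energy, proves a G\aa rding inequality for its Hessian and an asymptotic one for
sequences, and then argues by contradiction, splitting a normalised sequence into
oscillating and concentrating parts. Here we freeze $(\bar F,\bar\eta)$ on a small ball,
cut off $(\phi,\psi)$ in a thin shell around it, and integrate over the centre of the
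ball. A point lies in the shell far less often than in the ball, so the cut-off error is
a small multiple of the left-hand side of \eqref{intro:garding}, plus a lower order
term. This is the whole proof.

The second is the passage from \eqref{intro:garding} to the time slices of a Young
measure. In \cite{GVK} an equiintegrable generating sequence is built for almost every
slice, by rescaling time, diagonalising, truncating and projecting onto gradients. We
truncate the inequality instead, so that it applies to the given generating sequence.
Finally, the lower order term in \eqref{intro:garding} is absorbed by interpolation,
without elliptic estimates.

The individual devices are known. Freezing on small balls under quasiconvexity is due to
Zhang \cite{Zhang}. Cut-offs in thin layers appear in \cite[Proposition 2]{GVK}, where
their error is controlled only in the limit along a sequence. Averaging over the position
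of a cut-off is familiar from De Giorgi's slicing method \cite{DG} and from the sliding
localisation of \cite{CLY}. Lipschitz truncation is used as in Acerbi and Fusco
\cite{AF}, and its combination with Young measures follows Fonseca, M\"uller and
Pedregal \cite{FMP}. A footnote in \cite{KV} reports that Campos Cordero and Kristensen
obtained a similar G\aa rding inequality for gradients by an approach different from
that of \cite{KS}. We have not seen their argument and make no claim of priority over it.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:RE} the relative
entropy inequality. Uniqueness is proved in Section~\ref{sec:unique}, using the
truncation argument of Section~\ref{sec:trunc} and the G\aa rding inequality of
Section~\ref{sec:garding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasiconvexity:}
Let $Q=\R^d/\mathbb Z^d$, $Q_T=(0,T)\times Q$ and $p,q\geq2$. The physical case is $d=3$,
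but the dimension plays no role. We write $z=(F,\eta)\in Z:=\R^{d\times d}\times\R$, so
that $De=(\Sigma,\theta)$, and set
\[
|V_p(s)|^2:=|s|^2+|s|^p,\qquad
W(\xi):=|V_p(\xi_1)|^2+|V_q(\xi_2)|^2\quad\text{for }\xi=(\xi_1,\xi_2)\in Z.
\]
For a scalar or vector valued function $f$ on $Z$, the relative quantity is
\[
f(z|\bar z):=f(z)-f(\bar z)-Df(\bar z)(z-\bar z).
\]
We use it for $f=e$ and $f=De$. The hypotheses on $e$ are those of \cite{GVK}:
\begin{enumerate}
\item[$(H_1)$] $e\in C^3(Z)$;
\item[$(H_2)$] $c(|F|^p+|\eta|^q)-C\leq e(F,\eta)\leq C(1+|F|^p+|\eta|^q)$;
\item[$(H_3)$] $|e_F|\leq C(1+|F|^{p-1}+|\eta|^{q\frac{p-1}p})$ and
$|e_\eta|\leq C(1+|F|^{p\frac{q-1}q}+|\eta|^{q-1})$.
\end{enumerate}
From $(H_2)$ and $(H_3)$ we need only the consequence
\begin{equation}\label{growth}
|e(z)|+|De(z)|\leq C(1+W(z)).
\end{equation}

\begin{Definition}\label{def:qc}
The energy $e$ is strongly quasiconvex, with constant $c_0>0$, if
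\begin{equation}\label{qc}
\int_Qe(z+\xi(x)|z)\,dx\geq c_0\int_QW(\xi(x))\,dx
\end{equation}
for all $z\in Z$ and all $\xi=(\nabla\phi,\psi)$ with $\phi\in W^{1,p}(Q;\R^d)$ and
$\psi\in L^q(Q)$.
\end{Definition}

Since $\int_Q\nabla\phi=0$, this is \cite[Definition 1]{GVK}.

\subsection{Dissipative measure-valued solutions:}
We recall two basic properties of Young measures, see \cite[Section 3]{Mul}. Let $(w_k)$
be bounded in $L^1(Q_T;\R^m)$ and generate $\mu=(\mu_{t,x})$, and let $H(t,x,w)$ be a
Carath\'eodory function.
\begin{enumerate}
\item[$(Y_1)$] If $H\geq0$, then
$\int_{Q_T}\la\mu,H\ra\leq\liminf_k\int_{Q_T}H(\cdot,w_k)$. If $(H(\cdot,w_k))$ is
equiintegrable, then, whatever its sign, it converges weakly in $L^1(Q_T)$ to
$\la\mu,H\ra$.
\item[$(Y_2)$] If $\phi_k\to u$ in measure, then $(\phi_k,w_k)$ generates
$\delta_{u(t,x)}\otimes\mu_{t,x}$.
\end{enumerate}
For a Young measure $\nu$ on the states $U=(F,v,\eta)$, the variable of integration is
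$(\lambda_F,\lambda_v,\lambda_\eta)$, and $\lambda_z:=(\lambda_F,\lambda_\eta)$.

\begin{Definition}\label{def:mv}
Let $r\in L^\infty(Q_T)$ and $U^0=(F^0,v^0,\eta^0)\in L^\infty(Q)$. A dissipative
measure-valued solution with initial data $U^0$ consists of
\[
y\in W^{1,\infty}(0,T;L^2(Q))\cap L^\infty(0,T;W^{1,p}(Q)),\qquad
\eta\in L^\infty(0,T;L^q(Q)),
\]
a Young measure $\nu$ with barycentre $U=(F,v,\eta)=(\nabla y,\partial_ty,\eta)$, and a
nonnegative Radon measure $\gamma$ on $Q_T$, with the following properties.
\begin{enumerate}
\item[(i)] $\nu$ is generated by a sequence $(\nabla y_k,v_k,\eta_k)$ with
\begin{equation}\label{gen}
\sup_k\Big(\|y_k\|_{L^\infty(W^{1,p})}+\|\partial_t\nabla y_k\|_{L^\infty(H^{-1})}
+\|\eta_k\|_{L^\infty(L^q)}\Big)<\infty.
\end{equation}
\item[(ii)] The relations
\begin{equation}\label{mv}
\partial_tF=\nabla v,\qquad\partial_tv=\dv\la\nu,\Sigma\ra,\qquad
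\partial_t\eta\geq\la\nu,r/\theta\ra
\end{equation}
hold weakly with initial values $U^0$, the test functions being in
$C_c^1([0,T)\times Q)$ and, for the inequality, nonnegative.
\item[(iii)] The energy $E(t):=\int_Q\la\nu_{t,x},\frac12|\lambda_v|^2+e(\lambda_z)\ra\,dx$
is locally integrable on $[0,T)$ and, with $E^0:=\int_Q\frac12|v^0|^2+e(F^0,\eta^0)\,dx$,
\begin{equation}\label{mv:energy}
\varphi(0)E^0+\int_0^T\varphi'E\,dt+\int_{Q_T}\varphi'\,d\gamma\geq-\int_{Q_T}\varphi r\,dx\,dt
\end{equation}
for all nonnegative $\varphi\in C_c^\infty([0,T))$.
\end{enumerate}
\end{Definition}

This covers the solutions of \cite[Definition 2]{GVK} with $\nu_{0,x}=\delta_{U^0(x)}$ and
no initial concentration, for which \eqref{mv:energy} is an equality. No relation between
$\gamma$ and the generating sequence is assumed.

In \eqref{mv:energy}, take $\varphi$ nonincreasing and approximating the indicator of
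$[0,t]$. The term containing $\gamma$ is nonpositive, so
\begin{equation}\label{energy}
E(t)\leq E^0+\int_0^t\!\!\int_Qr\qquad\text{for a.e. }t.
\end{equation}
By \eqref{gen} and $(Y_1)$, $\la\nu,W(\lambda_z)\ra\in L^1(Q_T)$. By \eqref{growth} and
\eqref{energy}, the same is then true of $\la\nu,|e|+|De|\ra$ and $\la\nu,|\lambda_v|^2\ra$.

\section{The relative entropy inequality}\label{sec:RE}

In this section and the next, $\bar U=(\bar F,\bar v,\bar\eta)$ is a Lipschitz solution of
\eqref{system}, \eqref{entropy} on $[0,T]\times Q$, and $\nu$ is a dissipative
measure-valued solution with the same initial data and the same $r\in L^\infty(Q_T)$. We put
$\bar z=(\bar F,\bar\eta)$ and $(\bar\Sigma,\bar\theta)=De(\bar z)$, and assume that for
some $\delta>0$
\begin{equation}\label{temp}
\bar\theta(t,x)\geq\delta\quad\text{and}\quad\theta(\lambda_z)\geq\delta\ \
\nu_{t,x}\text{-a.e.},\qquad\text{for a.e. }(t,x)\in Q_T.
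\end{equation}
The relative entropy is
\[
I(t):=\int_Q\big\la\nu_{t,x},\tfrac12|\lambda_v-\bar v|^2+e(\lambda_z|\bar z)\big\ra\,dx
=E(t)-\bar E(t)-P(t),
\]
where $\bar E(t)=E^0+\int_0^t\int_Qr$ is the energy of $\bar U$ and
\[
P(t):=\int_Q\bar v\cdot(v-\bar v)+De(\bar z)\cdot(z-\bar z)\,dx.
\]
Thus $I\leq-P$ a.e., by \eqref{energy}.

Subtract the equations for $\bar F,\bar v,\bar\eta$ from \eqref{mv}, and test the
differences with $\varphi\bar\Sigma$, $\varphi\bar v$ and $\varphi\bar\theta\geq0$, with
$\varphi(t)$ as in the derivation of \eqref{energy}. Lipschitz test functions are allowed,
by mollification, because all densities and fluxes are integrable. The initial terms
cancel, and for a.e. $t$ we obtain
\begin{align*}
P(t)\geq\int_0^t\!\!\int_Q\Big[&(\partial_t\bar v-\dv\bar\Sigma)\cdot(v-\bar v)
+\partial_t\bar z\cdot D^2e(\bar z)(z-\bar z)\\
&-\nabla\bar v:\la\nu,\Sigma-\bar\Sigma\ra+r\big\la\nu,\bar\theta/\theta-1\big\ra\Big].
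\end{align*}
Here $\partial_t\bar v=\dv\bar\Sigma$ and $\nabla\bar v=\partial_t\bar F$, while
$\partial_t\bar\eta=r/\bar\theta$ gives
\[
r\Big(\frac{\bar\theta}\theta-1\Big)=-\partial_t\bar\eta\,(\theta-\bar\theta)
+r\,\frac{(\theta-\bar\theta)^2}{\theta\bar\theta}.
\]
The terms containing $\partial_t\bar z$ therefore add up to
$-\partial_t\bar z\cdot\la\nu,De(\lambda_z|\bar z)\ra$. Hence
\begin{equation}\label{RE}
I(t)\leq\int_0^t\!\!\int_Q\Big\la\nu,\ \partial_t\bar z\cdot De(\lambda_z|\bar z)
-r\,\frac{(\theta-\bar\theta)^2}{\theta\bar\theta}\Big\ra\qquad\text{for a.e. }t.
\end{equation}

\section{Measure-valued versus strong uniqueness}\label{sec:unique}

The first lemma contains all the pointwise estimates that we need.

\begin{Lemma}\label{lem:bounds}
Assume $(H_1)$--$(H_3)$ and let $K>0$. There is $C$ such that, for $|z|,|z'|\leq K$ and
all $\xi\in Z$,
\begin{align}
|e(z+\xi|z)|+|De(z+\xi|z)|&\leq CW(\xi),\label{b1}\\
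|e(z+\xi|z)-e(z'+\xi|z')|&\leq C|z-z'|\,W(\xi).\label{b2}
\end{align}
If $\theta_0:=\theta(z)$ and $\theta_1:=\theta(z+\xi)$ are at least $\delta>0$, then also
\begin{equation}\label{b3}
\frac{(\theta_1-\theta_0)^2}{\theta_0\theta_1}\leq C_\delta W(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
The left-hand side of \eqref{b3} is at most $(\theta_1-\theta_0)^2/\delta^2$, and also at
most $(\theta_0+\theta_1)/\delta$. So the left-hand sides of \eqref{b1} and \eqref{b3} are
bounded by a multiple of $|\xi|^2$ when $|\xi|\leq1$, by Taylor's theorem. When $|\xi|\geq1$
they are bounded by a multiple of $1+W(\xi)\leq2W(\xi)$, by \eqref{growth}. Finally, the
gradient of $z\mapsto e(z+\xi|z)$ is exactly $De(z+\xi|z)$, so \eqref{b1} implies \eqref{b2}.
\end{proof}

Define the relative displacement
\[
u(t):=\int_0^t(v-\bar v)\,d\tau\in L^\infty(0,T;L^2(Q)).
\]
The first equation in \eqref{mv} and the equality of the initial data give
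$\nabla u=F-\bar F$. In particular $u\in L^\infty(0,T;W^{1,p}(Q))$, by Poincar\'e's
inequality. The next lemma follows from Theorems~\ref{thm:trunc} and~\ref{thm:garding},
whose proofs use nothing from this section except Lemma~\ref{lem:bounds}.

\begin{Lemma}\label{lem:mvgarding}
Let $e$ be strongly quasiconvex and satisfy $(H_1)$--$(H_3)$. There is $C_1$ such that, for
a.e. $t$,
\begin{equation}\label{mvgarding}
\frac{c_0}2\int_Q\la\nu_{t,x},W(\lambda_z-\bar z)\ra\,dx\leq
\int_Q\la\nu_{t,x},e(\lambda_z|\bar z)\ra\,dx+C_1\int_Q|V_p(u)|^2\,dx.
\end{equation}
\end{Lemma}

\begin{proof}
The functions $\bar z(t,\cdot)$ are uniformly bounded and uniformly Lipschitz, so
Theorem~\ref{thm:garding} applies to all of them with one constant $C_1$. Together with
\eqref{b1}, this shows that
\[
G(t,x,s,\xi):=e(\bar z(t,x)+\xi|\bar z(t,x))-\frac{c_0}2W(\xi)+C_1|V_p(s)|^2
\]
satisfies the hypotheses of Theorem~\ref{thm:trunc}.

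Let $\chi_k:=y_k-y-\int_Q(y_k-y)\,dx$. Fourier series show that
$\|f\|_{L^2}\leq C\|\nabla f\|_{H^{-1}}$ for $f$ of mean zero on $Q$. Since
$\nabla\partial_t\chi_k=\partial_t\nabla y_k-\nabla v$, it follows from \eqref{gen} that
$(\chi_k)$ is bounded in $H^1(Q_T)$. Its spatial means vanish and
$\nabla\chi_k\rightharpoonup0$ by $(Y_1)$, so $\chi_k\to0$ in $L^2(Q_T)$ by Rellich's theorem.

Put $\phi_k:=u+\chi_k$ and $\psi_k:=\eta_k-\bar\eta$. These are bounded in
$L^\infty(W^{1,p})$ and $L^\infty(L^q)$ respectively, $\phi_k\to u$ in measure, and
$(\nabla\phi_k,\psi_k)=(\nabla y_k,\eta_k)-\bar z$. By $(Y_1)$ and $(Y_2)$,
$(\phi_k,\nabla\phi_k,\psi_k)$ generates the image of $\nu_{t,x}$ under
$\lambda\mapsto(u(t,x),\lambda_z-\bar z(t,x))$. For this sequence, the conclusion of
Theorem~\ref{thm:trunc} is \eqref{mvgarding}.
\end{proof}

\begin{Theorem}[{\cite[Theorem 1]{GVK}}]\label{thm:unique}
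Let $p,q\geq2$, and let $e$ be strongly quasiconvex and satisfy $(H_1)$--$(H_3)$. Let
$\bar U$ be a Lipschitz solution of \eqref{system}, \eqref{entropy} on $[0,T]\times Q$ with
$r\in L^\infty(Q_T)$. Consider a dissipative measure-valued solution with the same initial
data and heat supply, and assume \eqref{temp}. Then $\nu_{t,x}=\delta_{\bar U(t,x)}$ and
$U=\bar U$ a.e. in $Q_T$.
\end{Theorem}

\begin{proof}
We must show that the integrable function
\[
\mathcal D(t):=\int_Q\big\la\nu_{t,x},|\lambda_v-\bar v|^2+W(\lambda_z-\bar z)\big\ra\,dx
\]
vanishes. By \eqref{RE}, \eqref{b1} and \eqref{b3}, $I(t)\leq C\int_0^t\mathcal D$. With
Lemma~\ref{lem:mvgarding} this gives, for a.e. $t$,
\begin{equation}\label{almost}
\mathcal D(t)\leq C_2\Big(\int_0^t\mathcal D+\|u(t)\|_{L^2}^2+\|u(t)\|_{L^p}^p\Big).
\end{equation}
By the inequalities of Jensen and Cauchy--Schwarz,
\[
\|\nabla u(t)\|_{L^p}^p\leq\mathcal D(t),\qquad\|u(t)\|_{L^2}^2\leq T\int_0^t\mathcal D.
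\]
Since $W^{1,p}(Q)$ embeds compactly in $L^p(Q)\subset L^2(Q)$, Ehrling's interpolation
inequality gives, for every $\eps>0$,
\[
\|u(t)\|_{L^p}^p\leq\eps\|\nabla u(t)\|_{L^p}^p+C_\eps\|u(t)\|_{L^2}^p
\leq\eps\mathcal D(t)+C_\eps T\,\|u\|_{L^\infty(L^2)}^{p-2}\int_0^t\mathcal D.
\]
With $\eps=1/(2C_2)$, \eqref{almost} becomes $\mathcal D(t)\leq C\int_0^t\mathcal D$. Hence
$\mathcal D=0$ a.e., by Gr\"onwall's lemma.
\end{proof}

\begin{Remark}
We add three comments on the hypotheses.
\begin{enumerate}
\item In \cite{GVK} the temperature condition is written as $\theta(F,\eta)\geq\delta$. This
cannot hold on all of $Z$, as it would contradict $(H_2)$ when $\eta\to-\infty$. It has to be
read on the admissible states, for example on $\{\eta\geq0\}$ as in \cite{KTV}. Condition
\eqref{temp} requires it only at the states taken by the two solutions, and so covers every
such reading.
\item If $r=0$, the terms containing $1/\theta$ are absent, and the proof needs only
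$\bar\theta\geq0$ in place of \eqref{temp}.
\item The constant $c_0$ may depend on $z$. Indeed, \eqref{qc} is used only on the range of
$\bar z$, and by \eqref{b2} its constant can be chosen uniformly on compact sets.
\end{enumerate}
\end{Remark}

\section{Truncation at fixed time}\label{sec:trunc}

A generating sequence may concentrate, so $(Y_1)$ does not allow us to pass to the limit
in an integrand of critical growth. We show that an integral inequality for such an
integrand implies one for approximating integrands of lower growth.

Let $M$ be the Hardy--Littlewood maximal operator on the torus. We use the following
classical facts, see for instance \cite{Hei}. For $f\in L^1(Q)$ and $n>0$,
\begin{equation}\label{max1}
|f|\leq Mf\ \text{ a.e.},\qquad|\{Mf>n\}|\leq\frac Cn\int_Q|f|.
\end{equation}
For $\phi\in W^{1,p}(Q)$ and all $x,x'$ outside a null set,
\begin{equation}\label{max2}
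|\phi(x)-\phi(x')|\leq C\dist(x,x')\big(M|\nabla\phi|(x)+M|\nabla\phi|(x')\big).
\end{equation}
Here $C$ depends only on $d$. Lastly, by McShane's theorem, a bounded real Lipschitz
function on a subset of $Q$ extends to $Q$ with the same bound and Lipschitz constant.

For $w=(s,\xi)\in\R^d\times Z$, put $N(w):=|s|+|\xi_1|+|\xi_2|^{q/p}$.

\begin{Theorem}\label{thm:trunc}
Let $G(t,x,w)$ be continuous, with $|G|\leq A(1+N^p)$, and suppose that
\begin{equation}\label{Gpos}
\int_QG(t,x,\phi,\nabla\phi,\psi)\,dx\geq0
\end{equation}
for all $t\in(0,T)$, $\phi\in W^{1,p}(Q;\R^d)$ and $\psi\in L^q(Q)$. Let $(\phi_k,\psi_k)$ be
bounded in $L^p(0,T;W^{1,p}(Q))\times L^q(Q_T)$, and let $w_k=(\phi_k,\nabla\phi_k,\psi_k)$
generate $\mu$. Then
\[
\int_Q\la\mu_{t,x},G(t,x,\cdot)\ra\,dx\geq0\qquad\text{for a.e. }t.
\]
\end{Theorem}

\begin{proof}
\underline{Step 1}: We truncate \eqref{Gpos}. Fix $t$, $n\geq1$ and
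$w=(\phi,\nabla\phi,\psi)$ as in \eqref{Gpos}. Let $f:=N(w)$, and let $S$ be the set
$\{Mf\leq2n\}$ with the exceptional null sets of \eqref{max1} and \eqref{max2} removed. Since
$Mf\leq n+M((f-n)_+)$,
\begin{equation}\label{bad}
|Q\setminus S|\leq\frac Cn\int_Q(N(w)-n)_+\,dx.
\end{equation}
On $S$ we have $N(w)\leq2n$, and $\phi$ is $Cn$-Lipschitz by \eqref{max2}. Extend $\phi|_S$
componentwise to $\tilde\phi$ on $Q$ by McShane's theorem, taking $\tilde\phi=0$ if $S$ is
empty, and put $\tilde w:=(\tilde\phi,\nabla\tilde\phi,\psi\mathbf 1_S)$. Sobolev functions
that agree on a set have the same gradient a.e. on it. Therefore
\[
\tilde w=w\ \text{ a.e. on }S,\qquad N(\tilde w)\leq Ln\ \text{ a.e. on }Q,
\]
with $L=L(d)$. Let $A_n:=A(1+L^pn^p)$ and $G_n:=\max\{-A_n,\min\{G,A_n\}\}$. Then $G$ and
$G_n$ agree at $\tilde w$, and \eqref{Gpos} applied to $\tilde w$ gives
\[
0\leq\int_QG_n(t,x,\tilde w)\,dx\leq\int_QG_n(t,x,w)\,dx+2A_n|Q\setminus S|.
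\]
By \eqref{bad}, there is $C=C(A,d,p)$ such that
\begin{equation}\label{Hpos}
\int_QH_n(t,x,w)\,dx\geq0,\qquad\text{where }H_n:=G_n+Cn^{p-1}(N-n)_+.
\end{equation}

\noindent\underline{Step 2}: We let $k\to\infty$ and then $n\to\infty$. Apply \eqref{Hpos} to
$w_k(t,\cdot)$ and integrate over a measurable set $J\subset(0,T)$. For fixed $n$ we have
$|H_n|\leq C_n(1+N)$, so $(H_n(\cdot,w_k))_k$ is bounded in $L^p(Q_T)$, and hence
equiintegrable. By $(Y_1)$,
\[
\int_J\int_Q\la\mu,H_n\ra\,dx\,dt\geq0.
\]
Now $H_n\to G$ pointwise. Since $n^{p-1}(N-n)_+\leq N^p$, we also have $|H_n|\leq C(1+N^p)$
uniformly in $n$, and $\la\mu,N^p\ra\in L^1(Q_T)$ by $(Y_1)$. Dominated convergence gives
$\int_J\int_Q\la\mu,G\ra\geq0$. As $J$ is arbitrary, the theorem follows.
\end{proof}

\section{G\aa rding inequality}\label{sec:garding}

It remains to prove \eqref{intro:garding}. The statement below contains
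\cite[Theorem 4]{GVK}. It does not require $\psi$ to have mean zero, which is convenient
because $\eta_k-\bar\eta$ need not have mean zero in Lemma~\ref{lem:mvgarding}.

\begin{Theorem}\label{thm:garding}
Let $e$ be strongly quasiconvex and satisfy $(H_1)$--$(H_3)$. Let $K>0$, and let $\omega$ be
nondecreasing with $\omega(0+)=0$. There is $C_1=C_1(e,K,\omega)$ with the following
property. If $\bar z:Q\to Z$ has modulus of continuity $\omega$ and $|\bar z|\leq K$, then
\[
\frac{c_0}2\int_QW(\xi)\,dx\leq\int_Qe(\bar z+\xi|\bar z)\,dx+C_1\int_Q|V_p(\phi)|^2\,dx
\]
for all $\xi=(\nabla\phi,\psi)$ with $\phi\in W^{1,p}(Q;\R^d)$ and $\psi\in L^q(Q)$.
\end{Theorem}

\begin{proof}
For $a\in Q$ and $\zeta\in Z$, set
\[
g(a,\zeta):=e(\bar z(a)+\zeta|\bar z(a))-c_0W(\zeta).
\]
Let $0<h<1/4$, and consider the ball $B:=\{|x|<h\}$ and the shell
$R:=\{h\leq|x|<h+h^2\}$. Below, $C$ depends only on $e$, $K$, $d$, $p$ and $q$, while $C_h$
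may also depend on $h$. Note that
\[
|R|/|B|=(1+h)^d-1\leq Ch.
\]
Fix $\rho\in C_c^\infty(B\cup R)$ with $0\leq\rho\leq1$ and $\rho=1$ on $B$. For $a\in Q$, let
$\rho_a:=\rho(\cdot-a)$ and $\xi_a:=(\nabla(\rho_a\phi),\rho_a\psi)$. Quasiconvexity at the
constant state $\bar z(a)$ says that
\[
0\leq\int_Qg(a,\xi_a(x))\,dx.
\]
On $a+B$ we have $\xi_a=\xi$, so by \eqref{b2} the integrand is at most
$g(x,\xi)+C\omega(h)W(\xi)$. On $a+R$, by \eqref{b1} and the product rule, it is at most
$CW(\xi_a)\leq CW(\xi)+C_h|V_p(\phi)|^2$. Elsewhere it vanishes. Therefore
\[
0\leq\int_{a+B}\Big(g(x,\xi)+C\omega(h)W(\xi)\Big)dx
+\int_{a+R}\Big(CW(\xi)+C_h|V_p(\phi)|^2\Big)dx.
\]
Neither integrand depends on $a$. Integrate over $a\in Q$, using
$\int_Q\int_{a+B}f\,dx\,da=|B|\int_Qf$ and the same identity for $R$, and divide by $|B|$:
\[
0\leq\int_Q\Big(g(x,\xi)+C\big(\omega(h)+h\big)W(\xi)+C_h|V_p(\phi)|^2\Big)dx.
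\]
The theorem follows on choosing $h$ so small that $C(\omega(h)+h)\leq c_0/2$.
\end{proof}

\end{document}
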